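\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{{\bf P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mv}[1]{\xrightarrow{#1}}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\it Proof. }}
\begin{document}

\title{Cuspidal plane curves of type $(d,\,d-3)$\\ and arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flenner and Zaidenberg determined the rational cuspidal plane curves of type $(d,d-3)$ with at least three cusps. We drop the assumptions on the genus and on the number of cusps. We give necessary numerical conditions on the cusps, and prove that they are sufficient whenever the class exceeds the degree by at least $16$. This includes the extremal case of curves without moduli. Without a hypothesis of this kind the conditions are not sufficient.
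\end{abstract}

\section*{Introduction}

Let $C\subset\p^2$ be an irreducible complex curve of degree $d$ and geometric genus $g$. It is {\it cuspidal} if it has one branch at each point, and it has {\it type} $(d,\mu)$ if its largest multiplicity is $\mu$. We describe a cusp by its multiplicity sequence, omitting the final $1$'s and writing $m_k$ for $k$ successive entries $m$.

By the main theorem of \cite{FZ2}, a rational cuspidal curve of type $(d,d-3)$, $d\ge6$, with at least three cusps has degree $2k+3$ and cusps $(2k,2_k)$, $(3_k)$, $(2)$. For each $k$ there is exactly one such curve up to projective equivalence. We ask which cusps occur when the genus is arbitrary.

Fix $d\ge 6$ and put $\mu=d-3$. A {\it list} consists of a cusp type $Q$ of multiplicity $\mu$ from the right half of the table below, together with any number of types from the left half ($a,k\ge1$). B\'ezout's theorem allows no other types. The table attaches three numbers to each member $P$ of the list.
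$$
\begin{array}{l|ccc||l|ccc}
P\ne Q& e_P&\omega_P&\nu_P& Q& e_Q&\omega_Q&\nu_Q\\ \hline
(2_a)&2&0&2a+1&(\mu)&1&0&2\mu\\
(3_k)&3&k+\frac13&0&(\mu,2_a)&2&\frac\mu2&2a+1-\mu\\
(3_k,2)&3&k+\frac23&0&(\mu,3_k)&3&k+\frac{\mu+1}3&0\\
&&&&(\mu,3_k,2)&3&k+\frac{\mu+2}3&0
\end{array}
$$
With sums taken over the whole list, including $Q$, set
$$
g=\binom{d-1}2-\sum\delta_P,\qquad t=2g+4-\sum(e_P-1),
$$
$$
\rho=d-\sum\lceil\omega_P\rceil,\qquad \tau=2d-4-\sum\lceil2\omega_P\rceil .
$$
We consider only lists with $g\ge0$ and $t\ge0$. The second inequality is the Hurwitz bound for the projection from $Q$. Let $\Lambda$ be the multiset formed by the nonzero $\nu_P$ and by $t$ further entries $1$, and let $r$ be its number of entries.

Call the list {\it admissible} if
$$
\tau\ge0,\qquad \rho\le r,
$$
and if, in the case $(\rho,\tau)=(2,0)$, the multiset $\Lambda$ splits into two parts with equal sums. Call it {\it cyclic} if $e_Q=3$ and its double cusps are ordinary and at most $t$ in number.

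\head{Theorem.} {\it (a) The list of cusps of a cuspidal plane curve of type $(d,d-3)$, $d\ge6$, is admissible or cyclic.

(b) Every cyclic list belongs to such a curve. So does every admissible list for which at least $\min(16,\rho-1)$ entries of $\Lambda$ equal $1$. In particular, a list with $t\ge16$ belongs to a curve if and only if it is admissible or cyclic.

(c) For an admissible list as in (b) with $e_Q\le2$, the curves depend on exactly $r-\rho$ parameters modulo projective equivalence. If $r=\rho$, there are finitely many of them, and they can be defined over number fields.

(d) There are admissible lists with $t=3$, and with $r-\rho$ arbitrarily large, which belong to no curve.}

\head{Remarks.} (1) The number $t$ counts the tangents to $C$ drawn from $Q$, and the class of $C$ is $d+t+e_Q-3$. So the theorem gives all the lists of curves of class at least $d+16$. The theorem of \cite{FZ2} is recovered at the end of the paper.

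(2) The earlier classifications mostly concern rational curves. See \cite{FZ1} for type $(d,d-2)$, \cite{Fe1} for type $(d,d-3)$ with one or two cusps, and \cite{Fe2} for type $(d,d-4)$ under an additional hypothesis. Koras and Palka \cite{KP} showed that a rational cuspidal curve has at most four cusps. Palka and Pe\l ka \cite{PP} classified those which satisfy the Negativity Conjecture. In arbitrary genus, the closest result known to us is the classification of type $(d,d-2)$ by Sakai, Saleem and Tono \cite{SST}.

(3) The passage from $C$ to a trigonal curve, its $j$-invariant and a map on the sphere is not new; see Kodaira \cite{Ko}, Orevkov \cite{Or} and especially Degtyarev \cite{De}. Miranda and Persson \cite{MP} solved the resulting existence problem for semistable elliptic K3 surfaces, and the obstruction in (d) is akin to theirs. The new ingredient here is Proposition 1.2, which constructs the required maps in all sizes. Its proof adds one vertex at a time, like the spiral construction of fullerenes \cite{FM}.

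(4) We do not decide every list in which $\Lambda$ has fewer than $16$ entries $1$. By (b) and (d), the least $t_0$ such that all admissible lists with $t\ge t_0$ occur satisfies $4\le t_0\le16$. We have not determined it.

\medskip
In contrast with the rational case, the cusps of a curve without moduli can be prescribed almost freely.

\head{Corollary.} {\it Let $0\le s\le 2g-13$, and let $a_1,\dots,a_s$ be positive integers with sum at most $5g+4$. Put $a=7g+5-\sum a_i$. There is a cuspidal plane curve of genus $g$ and degree $4g+5$ with cusps $(4g+2,2_a),(2_{a_1}),\dots,(2_{a_s})$. Up to projective equivalence there are only finitely many such curves.}

\medskip
Indeed, this list has $t=2g+3-s\ge16$, $\tau>0$ and $r=\rho=2g+4$.

\section{Proofs}

Put $n=d-2$, and let $N$ be the sum of the entries of $\Lambda$. Let $u$, $v$, $w$ be the numbers of members of the list for which $\omega_P$ has fractional part $\frac13$, $\frac23$, $\frac12$, respectively. The table gives $6\omega_P+\nu_P=2\delta_P+e_P-1$ for $P\neq Q$. For $Q$ one must subtract $\mu(\mu-3)$ on the right. Summation yields
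\begin{equation}\label{deg}
6\sum\omega_P+N=6n,
\end{equation}
and hence
\begin{equation}\label{num}
N=3\tau+2v+u,\qquad \tau=2\rho-4+u+w,\qquad 6\rho-N+4u+2v+3w=12.
\end{equation}

Let $C$ be a cuspidal curve with the given list. Take $Q=(0:1:0)$, with tangent line $x=0$. The lines through $Q$ correspond to the points $\xi=(x:z)$ of $\p^1$, and we denote the tangent line by $\xi_0$. The equation of $C$ is $F=x^\mu y^3+3Ay^2+\cdots$, where $A(x,z)$ is a form of degree $n$. Thus
\begin{equation}\label{cubic}
x^{2\mu}F=Y^3+pY+q,\qquad Y=x^\mu y+A,
\end{equation}
with binary forms $p,q$ of degrees $2n,3n$. Put $D=4p^3+27q^2$ and $j=4p^3/D$.

Expand the roots $Y_1,Y_2,Y_3$ of the cubic in Puiseux series at $\xi$. The orders of their three differences have the form $\omega,\ \omega,\ \omega+\nu/2$ with $\nu\ge0$. This defines $\omega(\xi)$ and $\nu(\xi)$. Since the roots have sum zero,
\begin{equation}\label{ord}
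\omega=\min(\tfrac12\ord p,\tfrac13\ord q),\qquad \ord D=6\omega+\nu .
\end{equation}
The poles of $j$ are the points with $\nu>0$, and $\nu$ is the order of the pole. In what follows $(2_0)$ and $(3_0)$ denote smooth points, and $(3_0,2)=(2)$.

\head{Lemma 1.1.} {\it (a) A line $\xi\ne\xi_0$ meets $C\setminus\{Q\}$ in one of three ways:
\begin{itemize}
\item in three points, and then $(\omega,\nu)=(0,0)$;
\item doubly in a point of type $(2_a)$, $a\ge0$, and simply in another point, and then $(\omega,\nu)=(0,2a+1)$;
\item in one point of type $(3_k)$ or $(3_k,2)$, $k\ge0$, and then $(\omega,\nu)=(k+\frac13,0)$ or $(k+\frac23,0)$, respectively.
\end{itemize}

(b) At $\xi_0$ we have $(\omega,\nu)=(\omega_Q,\nu_Q)$, with one exception. If $e_Q=1$ and $\xi_0$ meets $C\setminus\{Q\}$ in a single point, of type $(2_a)$ with $a\ge0$, then $(\omega,\nu)=(0,2\mu+2a+1)$.}

\pf Let $y_i=(Y_i-A)/x^\mu$. A branch formed by two conjugate roots has type $(2_a)$ exactly when their difference has order $a+\frac12$. For three conjugate roots, the orders $k+\frac13$ and $k+\frac23$ correspond to $(3_k)$ and $(3_k,2)$. Since different branches of $C$ pass through different points, (a) follows.

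At $\xi_0$ put $z=1$ and $e=e_Q$. The branch at $Q$ is formed by $e$ conjugate roots $y_i$ of order $-\mu/e$, and the other roots are bounded. For $e=1$ this gives $\omega=0$ and $\nu=2\mu+2\ord(y_2-y_3)$, as required. For $e\ge2$, blow up $Q$ and use the coordinates $(x,1/y)$. The type of the proper transform is read off from
$$
\ord(1/y_1-1/y_2)=\ord(Y_1-Y_2)-\mu+2\mu/e .
$$
If $e=2$, then also $\ord(Y_1-Y_3)=\mu/2$. These formulas give the table. \qed

\head{Proposition 1.1.} {\it If $j$ is constant, the list of $C$ is cyclic. Otherwise it is admissible, and $j$ has at most $r-\rho$ critical values other than $0,1,\infty$. In particular, part (a) of the theorem holds.}

\pf The projection from $Q$ has total ramification $2g+4$. Away from $Q$, a simple tangent through $Q$ contributes $1$ to $t$ and a flex tangent contributes $2$. An ordinary cusp whose tangent passes through $Q$ contributes $1$. Nothing else contributes.

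Suppose that $j$ is constant. Then $\nu\equiv0$, so all ramification away from $Q$ is total. Such ramification exists because $2g+4>2$, and $j$ vanishes there by (\ref{ord}). So $p=0$, the projection is a cyclic cover, and $e_Q=3$. Every double cusp is ordinary and contributes $1$ to $t$. Thus the list is cyclic.

Suppose that $j$ is not constant, and let $r'$ be its number of poles. By Lemma 1.1, the pole orders and the nonzero $\omega(\xi)$ are obtained from $\Lambda$ and the nonzero $\omega_P$ by changes of three kinds:
\begin{itemize}
\item at a flex tangent, two entries $1$ are replaced by a value $\omega=\frac13$;
\item at the tangent of an ordinary cusp, entries $3$ and $1$ are replaced by a value $\omega=\frac23$;
\item in the exceptional case of Lemma 1.1(b), two entries are replaced by their sum.
\end{itemize}
Consequently
$$
\sum\lceil2\omega_P\rceil\le\sum_\xi\lceil2\omega(\xi)\rceil\le\deg p=2d-4,
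\qquad r'+\sum_\xi\lceil\omega(\xi)\rceil\le r+\sum\lceil\omega_P\rceil .
$$
The first chain of inequalities says that $\tau\ge0$.

By (\ref{ord}), $j$ has degree $6n-6\sum\omega(\xi)$. It has at most $2n-\sum\lfloor2\omega(\xi)\rfloor$ distinct zeros, and it takes the value $1$ at no more than $3n-\sum\lfloor3\omega(\xi)\rfloor$ points. For the fractional parts that occur, $6\omega-\lfloor2\omega\rfloor-\lfloor3\omega\rfloor=\lceil\omega\rceil$. So the ramification of $j$ over $\p^1\setminus\{0,1,\infty\}$ is
$$
\#j^{-1}\{0,1,\infty\}-\deg j-2\ \le\ r'+\sum_\xi\lceil\omega(\xi)\rceil-d\ \le\ r-\rho .
$$
In particular $\rho\le r$.

Finally, let $(\rho,\tau)=(2,0)$. Then $u=w=0$ by (\ref{num}). Since $\tau=0$, changes of the first two kinds do not occur, and $\ord p=\lceil2\omega\rceil$ is even everywhere. Hence $1-1/j=-27q^2/4p^3=\varphi^2$ for a rational function $\varphi$. The fibres $\varphi=1$ and $\varphi=-1$ split $\Lambda$ into two parts with equal sums. \qed

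\medskip
The next two lemmas reverse this construction.

\head{Lemma 1.2.} {\it Let $p,q$ be forms of degrees $2n,3n$ with $D\ne0$. Suppose that $(\omega,\nu)$ equals $(\omega_Q,\nu_Q)$ at $\xi_0$, and takes only the values of Lemma 1.1(a) elsewhere. Then, for a suitable $A$, formula (\ref{cubic}) defines a cuspidal curve of degree $d$ with the cusps described in Lemma 1.1. If $e_Q\le2$, the forms $p,q$ and the point $\xi_0$ determine the curve up to projective equivalence.}

\pf Work at $\xi_0$, and choose $A$ as follows.
\begin{itemize}
\item If $e_Q=1$, two roots are power series which agree modulo $x^\mu$. Let $A$ be their common truncation.
\item If $e_Q=2$, two roots are conjugate and the third is a power series. Let $A$ be its truncation modulo $x^\mu$.
\item If $e_Q=3$, all roots are conjugate, of order $\omega_Q$. For $3\nmid\mu$ we have $\omega_Q=2\mu/3$, and we take $A=0$. For $3\mid\mu$ we have $\omega_Q>2\mu/3$, and we take $A=x^{2\mu/3}$.
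\end{itemize}
Homogenize $A$ to degree $n$. In each case $e_Q$ conjugate roots $y_i$ have order $-\mu/e_Q$, and the others are bounded. Therefore $F=x^\mu\prod(y-y_i)$ is a reduced form of degree $d$, not divisible by $x$. The computations of Lemma 1.1 show that $F=0$ has one branch at each point, of the stated type. Two components would meet, so the curve is irreducible.

For $e_Q\le2$ the class of $A$ modulo $x^\mu$ is forced. Changing $A$ within its class adds a linear form to $y$. \qed

\head{Lemma 1.3.} {\it Let $j$ be a rational function of degree $N$ with the following ramification. It has $\tau$ triple, $v$ double and $u$ simple zeros. The zeros of $j-1$ are double, except for $w$ simple ones. The pole orders form $\Lambda$. Then $j$ comes from a cuspidal curve with the given list.}

\pf Assign distinct points $\xi_P$ to the members of the list. Take a pole of order $\nu_P$ if $\nu_P>0$. Otherwise take a simple zero of $j$, a double zero of $j$, or the simple zero of $j-1$, according as $\omega_P$ has fractional part $\frac13$, $\frac23$ or $\frac12$. Choose coordinates with $\xi_Q=\xi_0$, and put $\Omega=\sum\omega_P\xi_P$. The divisors
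$$
2\Omega+\tfrac13\,j^*(0),\qquad 3\Omega+\tfrac12\,j^*(1)
$$
are integral, and have degrees $2n$ and $3n$ by (\ref{deg}). They define forms $p,q$, which we scale so that $4p^3/27q^2=j/(1-j)$. By (\ref{ord}), Lemma 1.2 applies. \qed

\medskip
We obtain such functions from maps. A {\it map} is an oriented sphere glued from triangles, bigons and monogons. Sides are identified in pairs, except that a side may also be folded onto itself at its midpoint. The {\it degree} of a vertex is the number of corners at it; the midpoint of a fold is not counted as a vertex.

The {\it stock} of a map consists of its vertices with their degrees, its monogons, its folds and its bigons. We give a vertex of degree $m$ the {\it curvature} $6-m$. Monogons, folds and bigons get the curvatures $4$, $3$ and $2$. By Euler's formula the total curvature is $12$.

\head{Proposition 1.2.} {\it Consider a stock of total curvature $12$ with at least $16$ vertices of degree $1$. Suppose that at most one degree is even, and that such a degree is either at least $28$, or at least twice every other degree. Then this is the stock of a map.}

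\medskip
We refer to a vertex of degree $m$ simply as ``an $m$''. It is {\it large} if $m\ge7$, and then $m-6$ is its {\it excess}.

The map will be built step by step. At each stage the missing part is a disc, the {\it hole}. We record it by the cyclic sequence $(a_1,\dots,a_l)$, taken up to reversal, where $a_i$ is the number of corners which the $i$-th boundary vertex still lacks. Put $c=\sum(a_i-3)$. The unused stock always has total curvature $c+6$. There are three moves.

\smallskip
{\it Inserting an $m$.} Glue a triangle with a new vertex to one side of the hole. Adjacent entries $a,b$ become $a-1,\,m-1,\,b-1$. The hole $(a)$ becomes $(a-2,m-1)$.

{\it Removing an entry $1$.} Glue a triangle to the two adjacent sides. Then $a,1,b$ becomes $a-1,\,b-1$, and the hole $(1,b)$ becomes $(b-2)$. This move is always made at once, without mention.

{\it Applying a patch.} A {\it patch} of height $h$ is a two-sided disc with $h$ corners at one boundary vertex, its {\it head}, and one corner at the other, its {\it tail}. For $h=1$ it is a bigon. For $h=2,3,4$ it is a triangle with two corners at the head. The side between these corners is folded if $h=2$, closed by a monogon if $h=3$, and closed by a {\it cap} if $h=4$. A cap is a triangle with two sides glued together; it contains a vertex of degree $1$. Gluing a patch to a side of the hole turns adjacent entries $a,b$ into $a-h,\,b-1$, and turns $(a)$ into $(a-h-1)$.

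\smallskip
We write $\mv{m}$ for an insertion and $\mv{*}$ for a patch of height $4$, which uses a $1$. The hole $(2)$ is filled by a cap.

Consider holes whose entries are all at least $2$ and not all equal to $2$. Such a hole is {\it thin} if $c\ge-1$ and it has the form $(a)$, $(a,b)$ or $(2,a,b)$. It is {\it thick} if it has three entries, the smallest being $3$ or $4$, and is not $(4,4,4)$. It is {\it good} if it is thin, thick, $(2,2,3)$, or $Z=(2,6,2,5)$.

In the following rules, $h$ is the height of the next patch and $m$ is the degree of the next large vertex.

\begin{itemize}
\item[(R1)] For a thin hole with $c>h$, apply the patch with its head at a largest entry and its tail at a smallest one.

\item[(R2)] For a thin hole with $c\le h$, and for $(2,2,3)$, insert $m$ next to a smallest entry. In particular $(2,b)\mv{m}(m-2,b-2)$ and $(2,a,b)\mv{m}(m-2,a-1,b-1)$.

\item[(R3)] A thick hole $(a,b,s)$, $a\le b\le s$, with $c\ge h$ has $s>h$. Use the patch to pass to $(a-1,b,s-h)$ if $s\ge h+2$. If $s=h+1$, pass to $(a,b-1,1)$, that is, to $(a-1,b-2)$.

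\item[(R4)] A thick hole with $c<h$ has the form $(3,b,s)$ with $b\le s$ and $b\le4$. Insert $m$ between $3$ and $b$. Then apply the patch with its head at the new vertex and its tail at the former $3$. The result is $(m-2-h,b-1,s-1)$. For $h=4$ and $m=7$ we make two exceptions:
$$(3,3,6)\mv7(3,2,6,5)\mv*(2,2,4),\qquad (3,3,5)\mv7 Z.$$

\item[(R5)] $Z\mv{m}(m-2,5,2,4)\mv*(m-5,3)$.
\end{itemize}

\head{Lemma 1.4.} {\it Start from a thin hole. Suppose that the patches of height $4$ come last, that no large vertex has degree $8$, and that the $7$'s precede the other large vertices. Then the rules produce only good holes.}

\pf In (R1), a hole $(a,b)$ or $(2,a,b)$ with $a\le b$ has $b\ge h+2$. The result has $c\ge0$ and at most two entries, so it is thin. Rule (R2) gives a thin hole, unless it is applied to $(a,b)$ or $(2,a,b)$ with $4\le a\le b$. In that case $a\le5$ and the new entry is at least $5$, so the result is thick. Here we use that $(2,2,3)$ is met only when $m\ge9$, as shown below; it then goes to $(m-5)$. Rules (R3) and (R5) give thin or thick holes. Rule (R4) gives a good hole when $m\ge9$.

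It remains to follow the process while $7$'s are being inserted. The thick holes produced by (R2) are then
$$(3,3,5),\ (3,3,6),\ (3,4,5),\ (3,4,6),\ (3,5,5),\ (3,5,6),\ (4,4,5),\ (4,4,6),\ (4,5,5),$$
and $c\le h+1$. If $c\ge h$, rule (R3) returns a thin hole. This is clear when $a=3$, and the last three holes go to $(2,3,4)$, $(2,3)$ or $(3,3)$. Let $c<h$ and let the next vertex be a $7$. Apart from the two exceptions in (R4), only two cases arise: $(3,3,5)$ with $h=3$, and $(3,4,5)$ with $h=4$. They go to $(2,2,4)$ and $(2,3)$. So, as long as only $7$'s have been inserted, the hole is thin after every patch and is never $(2,2,3)$. \qed

\medskip
A {\it reserve} is one of the following collections of large vertices:
\begin{itemize}
\item one vertex of degree $L\in\{15,19,23,25\}$ or $L\ge27$;
\item nine $7$'s, eight $9$'s, three $11$'s, two $13$'s, or two vertices with degrees in $\{17,21\}$.
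\end{itemize}
A reserve of the second kind has total excess at most $30$.

\head{Lemma 1.5.} {\it A good hole can be filled if the unused stock consists of a reserve and $1$'s, or only of $1$'s, at least eleven in number.}

\pf If the unused large vertices have total excess $E$, the number of unused $1$'s is $n_1=(c+6+E)/5$. Hence the moves below never ask for more $1$'s than there are. We use two observations.

\smallskip
(A) Suppose that only $1$'s remain. A hole $(a)$ has $a\equiv2\pmod5$, and patches reduce it to $(2)$. A hole $(a,b)$ can be filled if $a-1=4i+i'$ with $i,i'\ge0$ and $i+i'<n_1$. Indeed, $i$ heads and $i'$ tails at the first vertex lead to a hole with one entry. This applies if $a\le7$ and $n_1\ge4$. It applies to every $(a,b)$ if $n_1\ge6$: take $a\le b$ and $i'\le3$, so that $a\le5n_1/2$ and $i+i'\le(a+8)/4<n_1$.

(B) Suppose that one large vertex $L$ remains. A good hole with $l$ entries can be filled if $L\ge4c+5l$, that is, if $n_1\ge c+l$. To see this, fill the hole with $l$ triangles around $L$. The boundary still lacks $\sum(a_i-2)=c+l>0$ corners. Supply each of them by cutting open an edge leading to $L$ and putting in a patch with head $L$. These patches contain loops at $L$, along which the remaining patches are put in. The curvature count shows that the new vertex gets degree $L$.

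\smallskip
If there is no reserve, at most three applications of (R3) and (R1) give a hole with at most two entries. Then (A) applies.

Now suppose that there is a reserve. Apply (R1) and (R3) as long as possible. One more patch takes each of $(3,7)$, $(4,6)$, $(2,3,8)$, $(2,4,7)$, $(2,5,6)$ to a thin hole with $c=-1$. So we may assume that $-2\le c\le3$, or that $c=4$ and the hole is one of
$$(7),\quad(2,8),\quad(5,5),\quad(2,2,9).$$
Moreover $c\equiv-1-E\pmod5$.

\smallskip
\noindent{\it Case 1: one vertex $L$.} Since $c\equiv-L\pmod 5$, the allowed values satisfy $L\ge4c+15$. So (B) applies unless the hole is $Z$. For $Z$ use (R5) and (A).

\smallskip
\noindent{\it Case 2: two vertices $m,m'\in\{17,21\}$.} Insert $m$ by (R2), (R4) or (R5). Then lower the old entries by patches with head at the new vertex, until the hole has one of the forms
\begin{equation}\label{narrow}
(b),\quad(2,b),\quad(3,b),\quad(2,2,b),\quad(2,3,b),
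\end{equation}
where $b$ is the entry of the new vertex. Except for $(2,2,9)$, this takes at most three patches in all, and $b\ge m-15\ge2$. For the exception use $(2,2,9)\mv{m}(7,m-3)\mv*(3,m-4)$.

Rule (R1) preserves the forms (\ref{narrow}), so we can again reach $c\le4$, now with $c\equiv-m'\pmod5$. If $c<0$, use (B). One patch takes $(3,7)$, $(2,3,7)$ and $(2,3,8)$ to good holes with $c<0$. For $(3,6)$ use $(3,6)\mv{17}(2,16,5)\mv*(12)$. In the remaining cases, inserting $m'$ gives $(a,b)$ with $a\le7$ and $n_1\ge4$, and (A) applies.

\smallskip
\noindent{\it Case 3: three $11$'s.} Here $c=-1$ or $4$, which leaves seven holes. We have
\begin{gather*}
(2,3,3)\mv{11}(2,2,9)\mv{11,*,*}(2,3)\mv{11}(7)\mv{11,*}(7),\\
(5,5)\mv{11,*,*}(2,2,4)\mv{11}(2,8)\mv{11,*}(2,8).
\end{gather*}
After three $11$'s the hole is $(7)$ or $(2,8)$, and (A) applies.

\smallskip
In the remaining cases $c=0$. So the hole is $(3)$, $(2,4)$, $(3,3)$, $(2,2,5)$, $(2,3,4)$ or $(3,3,3)$.

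\smallskip
\noindent{\it Case 4: two $13$'s.} Apply (A) after the moves
\begin{gather*}
(3),\ (2,4),\ (3,3)\mv{13,*}(5)\mv{13}(3,12),\\
(2,3,4),\ (3,3,3)\mv{13,*}(2,2,7)\mv{13}(5,10),\\
(2,2,5)\mv{13}(3,10)\mv{13}(2,12,9)\mv*(2,11,5)\mv*(7).
\end{gather*}

\noindent{\it Case 5: eight $9$'s.} Three $9$'s take four of the holes to $(2,8)$:
\begin{gather*}
(2,4)\mv9(2,7)\mv9(5,7)\mv*(4),\qquad (2,2,5)\mv9(3,6)\mv9(2,8,5)\mv*(4),\\
(2,3,4),\ (3,3,3)\mv{9,*}(2,2,3)\mv9(4),\qquad (4)\mv9(2,8).
\end{gather*}
Five $9$'s take each of the six holes to one of these four, since
\begin{gather*}
(2,8)\mv9(6,7)\mv*(3,5)\mv9(2,8,4)\mv*(2,3,4),\\
(3)\mv9(6)\mv9(4,8)\mv*(3,4)\mv9(2,8,3)\mv*(2,3),\\
(3,3)\mv9(2,2,8)\mv9(6,6)\mv*(2,5)\mv9(3,7)\mv*(2,3),\\
(2,3)\mv9(5)\mv9(3,8)\mv*(2,4).
\end{gather*}
So eight $9$'s always lead to $(2,8)$, and (A) applies.

\smallskip
\noindent{\it Case 6: nine $7$'s.} Write $7^i$ for $i$ insertions by (R2). Four $7$'s fill $(2,4)$ and $(3,3)$:
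$$(2,4)\mv{7^4}(3,5,5)\mv*(2),\qquad (3,3)\mv{7^3}(3,3,6)\mv*(2,2,3)\mv7(2).$$
Five $7$'s take four of the holes to one of these two:
\begin{gather*}
(3)\mv{7^4}(3,4,6)\mv*(2,2,4)\mv7(2,4),\\
(3,3)\mv{7^3}(3,3,6)\mv{7,*}(2,2,4)\mv7(2,4),\\
(2,4)\mv{7^4}(3,5,5)\mv7(2,6,4,5)\mv*(3,3),\\
(2,3,4)\mv{7^3}(3,4,5)\mv7(2,6,3,5)\mv*(2,2,2,5)\mv7(3,3).
\end{gather*}
The last two holes are filled directly:
\begin{align*}
(2,2,5)&\mv{7^4}(4,4,5)\mv7(4,3,6,4)\mv*(4,2,2,4)\mv7(3,3,4)\\
&\mv7(2,6,2,4)\mv7(5,5,2,3)\mv7(5,4,5,2)\mv*(2),\\[3pt]
(3,3,3)&\mv7(2,6,2,3)\mv7(5,5,2,2)\mv7(4,4,4)\mv7(3,6,3,4)\\
&\mv7(2,6,5,3,4)\mv*(2,4,2,4)\mv7(5,3,2,3)\mv7(5,2,5,2)\\
&\mv7(4,5,4,2)\mv7(3,5,3,5)\mv*(2).
\end{align*}
This proves the lemma. \qed

\medskip
\noindent{\it Proof of Proposition 1.2.} The large vertices have total excess at least $5\cdot16-12=68$. In particular an even degree is at least $14$, since otherwise the total excess would be at most $6$.

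The stock contains a reserve. If it did not, the degrees $7,9,11,13$ would contribute at most $8+21+10+7=46$ to the excess. There would be at most one other large vertex, of degree $17$, $21$, or even and at most $26$. The total excess would then be at most $66$.

Fix a reserve, and call the other large vertices {\it free}. We use the free vertices in increasing order. If the reserve is a single vertex $L$, we allow $L$ to be used after them, at the start or while the stock contains something other than $1$'s and large vertices. Vertices which may be used are called {\it available}. If at least eleven $1$'s are unused and no vertex is available, then $c\ge55-30-6=19$. Hence
\begin{equation}\label{avail}
\text{a vertex is available if $c<19$ and at least eleven $1$'s are unused,}
\end{equation}
as long as something other than $1$'s and large vertices remains.

\smallskip
\noindent{\it Step 1: the $5$'s.} Let $m,m'$ be the first two available vertices; $m'$ will be used only where (\ref{avail}) guarantees it. Start with a cap. If its boundary vertex is $m$, the hole is $(m-2)$. If its boundary vertex is a $5$, we get $(3)\mv{m}(m-3)$. When there are at most two $5$'s, we use them up by stopping at $(m-2)$, $(m-3)$, or $(m-3)\mv5(m-5,4)$. These holes are thin.

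If there are at least three $5$'s, choose the appropriate start and continue as follows:
$$
\begin{array}{ll}
m=7:&(5)\mv{5,5}(2,3,4);\\
m=9:&(6)\mv5(4,4)\mv{m'}(3,3,m'-1)\mv*(2,3,m'-5);\\
m=11:&(9)\mv5(7,4)\mv{m'}(6,m'-1,3)\mv*(2,3,m'-2);\\
m=13:&(10)\mv{5,5}(7,4,3)\mv*(2,3,4);\\
m=14,15:&(12)\mv{5,5}(9,4,3)\mv*(2,4,5)\mv{m',*,*}(2,3,m'-10);\\
m=16:&(14)\mv*(9),\ \text{then as for } m=11;\\
m\ge17:&(m-2)\mv{5,5}(m-5,4,3)\mv{*,*}(2,3,m-13).
\end{array}
$$
We have used at most three $5$'s and four $1$'s, and reached $(2,3,b)$ with $b\ge4$. The remaining $5$'s are used up by the moves
$$(2,3,b)\mv5(2,3,b-1)\quad(b\ge5),\qquad (2,3,4)\mv{m}(2,3,m-2).$$
From here on, $m$ and $m'$ denote the next available vertices. The hole is thin.

\smallskip
\noindent{\it Step 2: the $3$'s.} Insert a $3$ next to a smallest entry whenever the result is thin. This is the case for $(4,4)$, for $(2,4,5)$, and for all thin holes with $c\ge3$ other than $(2,2,b)$. Otherwise insert the next large vertex as in (R2). The result is again thin, except for $(2,4,4)$, where we use
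$$(2,4,4)\mv{m}(3,3,m-2)\mv{m'}(2,m'-1,2,m-2)\mv3(2,m-4,m'-3).$$
By (\ref{avail}), a large vertex can be lacking only at a hole $(2,2,b)$ or $(3,3,b)$ with $c\ge19$. In that event use one $1$ to pass to $(b-7)$ or $(2,3,b-4)$. All remaining $3$'s can then be inserted, because only holes of the forms $(a)$ and $(2,a)$ arise. This step ends with a thin hole and at least eleven unused $1$'s.

\smallskip
\noindent{\it Step 3: the rest.} Follow (R1)--(R5), using the bigons, folds and monogons first. By (\ref{avail}) they are all used up, and by Lemma 1.4 the hole stays good. If the reserve $L$ has been used by then, only $1$'s remain, at least eleven of them. Otherwise continue with patches of height $4$ until no free vertex is left. In both cases Lemma 1.5 fills the hole. \qed

\head{Proposition 1.3.} {\it Parts (b) and (c) of the theorem hold.}

\pf Consider first a cyclic list with $s$ ordinary cusps. The number $t-s$ is even. Take $p=0$. Let $q$ have a zero of order $3\omega_P$ for each $P$ with $e_P=3$, the one for $Q$ being $\xi_0$. Give it $s$ further double zeros and $(t-s)/2$ further simple zeros. By (\ref{deg}), $\deg q=3n$, and Lemma 1.2 gives the curve.

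For an admissible list we must construct the function $j$ of Lemma 1.3. It suffices to do this after replacing some entries of $\Lambda$ by their sum. Indeed, a cycle of length $a+b$ is the product of a transposition and two disjoint cycles of lengths $a$ and $b$. So, by the Riemann existence theorem, a pole can be split in two at the cost of one new simple critical value, and the genus stays zero.

A map defines a rational function branched only over $0,1,\infty$. Its zeros correspond to the faces, its $1$-points to the edges and folds, and its poles to the vertices. Hence it is enough to merge $\Lambda$ into $\rho$ entries, and to find a map with these degrees, $u$ monogons, $v$ bigons and $w$ folds. By (\ref{num}) this stock has total curvature $12$. There are four cases.

\smallskip
\noindent{\it Case $\rho\le1$.} Here we use no map, and merge all entries into one. Note that $N>0$, since $N=0$ would force $u=v=0$ and $2g+4\le1$. By a theorem of Thom \cite{Th} (see also \cite{EKS}), partitions $\pi_i$ of $N$ with $\sum(N-\#\pi_i)=N-1$ are always the branch data of a polynomial. By (\ref{num}), this applies to the required partitions over $0$ and $1$, together with $1-\rho$ simple critical values.

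\smallskip
\noindent{\it Case $(\rho,\tau)=(2,0)$.} Here $u=w=0$ and $N=2v$. Merge $\Lambda$ into two entries $v$, and divide the sphere into $v$ bigons with common vertices.

\smallskip
\noindent{\it Case $2\le\rho\le17$, $(\rho,\tau)\ne(2,0)$.} Keep $\rho-1$ entries $1$, and merge the others into one vertex. The $1$'s, monogons and folds number $\rho-1+u+w\ge2$. Start with a cap at the merged vertex, and set aside another of these items. Use everything else as patches. By the curvature count the hole is then $(2)$, $(1)$ or $(0)$, according as the item set aside is a $1$, a monogon or a fold. That item closes it.

\smallskip
\noindent{\it Case $\rho\ge18$.} If $e_Q\ge2$, all entries of $\Lambda$ are odd, and we merge the $r-\rho+1$ largest. If $e_Q=1$, the only even entry is $2\mu\ge2\rho-6\ge30$, and we merge it with the $r-\rho$ largest of the others. At least $16$ entries $1$ remain, and Proposition 1.2 applies. This proves (b).

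\smallskip
In each case $j$ has $r-\rho$ critical values besides $0,1,\infty$. They can be chosen freely, and they are projective invariants of $(C,Q)$. So there are at least $r-\rho$ parameters.

Conversely, let $e_Q\le2$. By Proposition 1.1, any curve with the given list has a nonconstant $j$ with at most $r-\rho$ such values. These values determine $j$ up to finitely many choices, modulo automorphisms of $\p^1$. The point $\xi_0$ and the support of $\omega$ lie in $j^{-1}\{0,1,\infty\}$, so there are finitely many choices for $\xi_0$ and $\omega$ as well. These data determine $(p,q)$ up to rescaling $Y$, and hence they determine $C$ as in Lemma 1.2. If $r=\rho$, then $j$ is branched only over $0,1,\infty$. It can therefore be defined over a number field, and so can $C$. \qed

\head{Proposition 1.4.} {\it For $i\ge0$, let $d=20i+17$. Consider the list formed by $Q=(20i+14,2_{10i+9})$ and $12i+8$ cusps $(2_2)$. It is admissible, with $t=3$ and $r-\rho=2i+2$, and it belongs to no curve. Thus part (d) of the theorem holds.}

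\pf We have $g=6i+4$, $t=3$, $\rho=10i+10$ and $\tau>0$. The multiset $\Lambda$ consists of three $1$'s and $12i+9$ entries $5$.

Suppose that a curve exists. Divide $p$ by $x^\mu$ and $q$ by $x^{3\mu/2}$. The new forms have degrees $4(5i+4)$ and $6(5i+4)$, so $\eta^2=Y^3+pY+q$ defines an elliptic surface over $\p^1$. By Lemma 1.1, its singular fibres are of type ${\rm I}_5$, except for either three fibres ${\rm I}_1$, or one ${\rm I}_1$ and one ${\rm II}$.

By \cite{Ko}, the monodromy of ${\rm I}_k$ is conjugate in ${\rm SL}_2({\bf Z})$ to $T^k$, where $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The monodromy of ${\rm II}$ is a product of two conjugates of $T$. The product of all local monodromies is the identity. Reducing modulo $5$, we obtain $T_1T_2T_3=1$, where $T_k(f)=f+\det(f_k,f)f_k$ for nonzero vectors $f_k\in{\bf F}_5^2$.

The trace of $T_1T_2$ is $2-\det(f_1,f_2)^2$, and it must equal $2$. So $f_2=\alpha f_1$, and likewise $f_3=\beta f_1$, with $\alpha\beta\ne0$. The relation becomes $1+\alpha^2+\beta^2=0$. This is impossible, since the nonzero squares in ${\bf F}_5$ are $\pm1$. \qed

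\head{Remark.} Here is how the theorem of \cite{FZ2} follows. By (\ref{num}), the inequality $\rho\le r$ means that
$$
S:=\sum_{\lambda\in\Lambda}(6-\lambda)+4u+2v+3w\ge12 .
$$
Let $g=0$, so that $t+\sum(e_P-1)=4$, and let there be at least three cusps.

If $e_Q=3$, there are two double cusps and $t=0$. The list is not cyclic, and $S\le4+3+3$, so this case does not occur. If $e_Q\le2$ and all other cusps are double, then $\rho\le r$ gives $d\le5$. Hence there is a triple cusp besides $Q$.

If $e_Q=1$, then $S\le(6-2\mu)+4+3+5$. This forces the sextic list $(3),(3_2),(2)$, which is excluded by taking $(3_2)$ for $Q$. So $e_Q=2$ and $S\le5+4+3$. Equality must hold, and with (\ref{deg}) it gives the list $(2k,2_k),(3_k),(2)$ in degree $2k+3$.

For this list $\Lambda=\{1,3\}$, $r=\rho=2$ and $\tau=1$, so the curve exists by (b). The only possible map is a cap glued to a monogon, and the three points $\xi_P$ are forced. Hence the curve is unique. If these points are placed at $0,1,\infty$, then $j$ is Galois invariant, so the curve is defined over ${\bf Q}$.

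\end{document}
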